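\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sm}{\smallsetminus}

\title[Divisor convolutions as periods of the Cohen kernel]
{Convolution identities for divisor sums\\ as periods of the Cohen kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fedosova, Klinger-Logan, and Radchenko expressed infinite convolution sums of
even index divisor functions, weighted by Jacobi functions of the second kind,
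through Fourier coefficients of cusp forms. We give a short proof of their
theorem in its full range by integrating one classical series along the
imaginary axis. The integral of a generic term is, after a change of variable,
the definition of the Jacobi function. The proof needs no holomorphic
projection, no Kloosterman sums, and no Whittaker, Bessel, or hypergeometric
identities.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of a family of identities for the divisor
functions $\sigma_r(m)=\sum_{0<a\mid m}a^r$ with $r$ even. One member of the
family says that for $n>0$,
\begin{equation}\label{eq:conj}
\sum_{\substack{n_1,n_2\in\Z\sm\{0\}\\ n_1+n_2=n}}
\varphi(n_1,n_2)\sigma_2(n_1)\sigma_2(n_2)
=\Big(\frac{\zeta(2)n^2}{2}+30\zeta'(-2)\Big)\sigma_2(n),
\end{equation}
where
\[
\varphi(n_1,n_2)=30-\frac{5n^2}{2n_1n_2}-\frac{n^4}{4n_1^2n_2^2}
+\frac{15(n_2-n_1)}{n}\log\Big|\frac{n_1}{n_2}\Big|.
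\]
Chester, Green, Pufu, Wang, and Wen \cite{CGPWW} were led to conjecture
\eqref{eq:conj} by computations in string theory. It was proved by Fedosova,
Klinger-Logan, and Radchenko \cite{FKR}, who also found the general identity,
in which cusp forms appear.

Our proof of \eqref{eq:conj} starts from
\[
\sum_{\substack{a,b,c,e\in\Z\\ ae-bc=n}}\frac{1}{(az+b)^2(cz+e)^6}=0,
\]
which holds because the left side is a cusp form of weight $8$. We multiply by
$z^3$ and integrate from $0$ to $i\infty$. The terms with $-bc=n_1\ne0$ and
$ae=n_2\neq0$ give the $(n_1,n_2)$ term of \eqref{eq:conj}, and those with
$abce=0$ give the right side. The general case differs only in the exponents.

For integers $d,\alpha,\beta\ge0$ and $x\in\mathbb{C}\sm[-1,1]$, the Jacobi
function of the second kind is
\begin{equation}\label{eq:Q}
Q_d^{(\alpha,\beta)}(x)=\frac{1}{2^{d+1}(x-1)^{\alpha}(x+1)^{\beta}}
\int_{-1}^{1}\frac{(1-t)^{d+\alpha}(1+t)^{d+\beta}}{(x-t)^{d+1}}\,dt .
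\end{equation}
For $-1<x<1$ it is defined as the mean of the two boundary values
$Q_d^{(\alpha,\beta)}(x\pm i0)$. With $H_m=1+\frac12+\dots+\frac1m$, put
\[
Z_d^{(\alpha,\beta)}(n)=
\begin{cases}
\dfrac{(\beta-1)!\,(\alpha+d)!}{2(\alpha+\beta+d)!}\,\zeta(\beta)n^{\beta}
+\dbinom{d+\beta}{d}\dfrac{\zeta'(-\beta)}{2}, & \beta>0,\\[12pt]
\frac14\big(H_{d+\alpha}+H_d-\log|4\pi^2n|\big), & \beta=0.
\end{cases}
\]
Let $S_k$ be the space of cusp forms of weight $k$ for $\SL_2(\Z)$. For
$f,g\in S_k$ we write $L^\star(f,s)=(2\pi)^{-s}\Gamma(s)L(f,s)$ and
$\langle f,g\rangle=\int_{\SL_2(\Z)\backslash\HH}f\,\overline{g}\,y^{k-2}dx\,dy$.

\begin{theorem}[{\cite[Theorem 1]{FKR}}]\label{thm:main}
Let $d\ge1$ be an integer, let $r_1,r_2\ge0$ be even integers, and put
$k=2d+r_1+r_2+2$. Let $a_n$ be the $n$-th Fourier coefficient of
$h=\sum_f\lambda_ff$, where the sum is over the normalized Hecke eigenforms in
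$S_k$ and
\[
\lambda_f=\frac{\pi(-1)^{d+r_2/2+1}}{2^k}\binom{k-2}{d}
\frac{L^\star(f,d+1)L^\star(f,r_1+d+1)}{\langle f,f\rangle}.
\]
Then for every integer $n\ge1$,
\begin{multline}\label{eq:main}
\sum_{\substack{n_1,n_2\in\Z\sm\{0\}\\ n_1+n_2=n}}
Q_d^{(r_1,r_2)}\Big(\frac{n_2-n_1}{n}\Big)\sigma_{r_1}(n_1)\sigma_{r_2}(n_2)\\
=(-1)^dZ_d^{(r_1,r_2)}(n)\sigma_{r_1}(n)-Z_d^{(r_2,r_1)}(n)\sigma_{r_2}(n)
+\frac{a_n}{n^d},
\end{multline}
and the series converges absolutely.
\end{theorem}

The left side of \eqref{eq:main} is even in $n$, so the theorem also evaluates
it for $n<0$.

The rest of the introduction describes earlier work and records
\eqref{eq:conj} as a corollary. In Section~\ref{sec:jacobi} we write the left
side of \eqref{eq:main} as the integral of a sum over matrices. In
Section~\ref{sec:proof} we integrate the matrices that this sum omits, identify
the complete sum as a cusp form, and add up.

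\subsection{Related Results}

The proof in \cite{FKR} applies holomorphic projection to a product of two
non-holomorphic Eisenstein series. It evaluates integrals of products of
Whittaker functions by matching tabulated Mellin transforms, and it takes the
$L$-values from an inner product formula of Diamantis and O'Sullivan
\cite{DOS}. Fedosova and Klinger-Logan \cite{FKL} extended the theorem to
complex parameters, for $k\ge6$, using the Petersson trace formula and the
Estermann zeta function.

Theorem~\ref{thm:main} can also be viewed as a limiting case of Kuznetsov's
formula for the twisted second moment of $L(f,s)$; see
\cite[Theorem 4.2]{BF}. Wei \cite{Wei} derived that formula as a relative trace
formula, from a double Mellin transform of the two-variable reproducing kernel
of $S_k$. This involves a regularization and three families of hypergeometric
orbital integrals. The result is stated for shifts $s_1,s_2$ with
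$s_1-s_2\notin\Z$, whereas \eqref{eq:main} corresponds to $s_1-s_2=-r_1$.

Our method is that of Kohnen and Zagier \cite{KZ}. They integrated a kernel of
Cohen \cite{Cohen} term by term to compute products of periods of opposite
parity, and obtained finite, rational expressions. Hecke translates of the
kernel were used in the same way by Fukuhara \cite{Fuk} and by Fukuhara and
Yang \cite{FY}. We apply the method to two periods of equal parity. This amounts
to a one-variable form of the computation in \cite{Wei}, where the matrices are
also sorted by their vanishing entries, and where the triangular ones are also
treated by the Lipschitz formula and the beta integral.
Lemma~\ref{lem:kernel} is classical \cite{Cohen,KZ}, and we prove it only for
completeness.

The economy here comes from two choices. First, the exponents are chosen so that
each generic term integrates to \eqref{eq:Q} itself, whatever the signs of $n_1$
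and $n_2$. Second, the upper and lower triangular matrices are summed together
before integrating. Every integral then converges, even when $r_1$ or $r_2$ is
zero.

\subsection{Corollaries and Examples}

The term $a_n/n^d$ disappears whenever $S_k=0$, that is, for
$k\in\{4,6,8,10,14\}$. The example $d=1$, $r_1=r_2=2$ gives the following.

\begin{corollary}[\cite{FKR}]\label{cor}
The identity \eqref{eq:conj} holds for all $n\ge1$.
\end{corollary}

\section{Jacobi functions as periods}\label{sec:jacobi}

Fix $d,r_1,r_2,n$ as in Theorem~\ref{thm:main} and put
\[
p=d+1,\qquad q=d+r_1+r_2+1,\qquad\text{so that } p,q\ge2,\quad p+q=k.
\]
Let $\M_n$ be the set of integer matrices
$M=\left(\begin{smallmatrix}a&b\\ c&e\end{smallmatrix}\right)$ of determinant
$n$. The letter $e$ always denotes a matrix entry. For $z=x+iy\in\HH$ define
\[
\phi_M(z)=\frac{1}{(az+b)^{p}(cz+e)^{q}},\qquad
F_n(z)=\sum_{M\in\M_n}\phi_M(z).
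\]
To each $M$ we attach $n_1=-bc$ and $n_2=ae$, so that $n_1+n_2=n$. If
$n_1n_2\ne0$, the matrices with these invariants correspond to the pairs of
divisors $b\mid n_1$, $a\mid n_2$ of either sign. Since
$\sigma_0(m)=O(|m|^{1/4})$, it follows that
\begin{equation}\label{eq:count}
\sum_{\substack{M\in\M_n\\ abce\ne0}}\frac1{|abce|}
=4\sum_{\substack{n_1+n_2=n\\ n_1n_2\neq0}}
\frac{\sigma_0(n_1)\sigma_0(n_2)}{|n_1n_2|}<\infty .
\end{equation}

The series $F_n$ converges absolutely and uniformly on each region
$|x|\le A$, $y\ge1/A$. Indeed, on such a region
$|\phi_M(z)|\ll_A|\phi_M(i)|\le(a^2+b^2)^{-1}(c^2+e^2)^{-1}$. For $abce\ne0$
these bounds are summable by \eqref{eq:count}. The other matrices form finitely
many families with one free entry $m$, and each family contributes at most
$\sum_m(1+m^2)^{-1}$.

As $n\ne0$, the products $bc$ and $ae$ cannot both vanish. We may therefore
write
\begin{equation}\label{eq:split}
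F_n=G+B+B',\qquad
G=\sum_{abce\ne0}\phi_M,\quad B=\sum_{bc=0}\phi_M,\quad B'=\sum_{ae=0}\phi_M .
\end{equation}

\begin{proposition}\label{prop:generic}
We have
\[
\int_0^{i\infty}G(z)z^{d+r_1}dz=\frac{8}{n^{q}}
\sum_{\substack{n_1+n_2=n\\ n_1n_2\neq0}}
Q_d^{(r_1,r_2)}\Big(\frac{n_2-n_1}{n}\Big)\sigma_{r_1}(n_1)\sigma_{r_2}(n_2),
\]
and both sides converge absolutely.
\end{proposition}

\begin{proof}
Let $abce\ne0$. Then $|ciy+e|\ge\max(1,y)$, and
$|aiy+b|\,|ciy+e|\ge|ac|y^2+|be|$ by Cauchy--Schwarz. Hence
\[
\int_0^\infty|\phi_M(iy)|\,y^{d+r_1}dy
\le\int_0^\infty\frac{y^d\,dy}{(|ac|y^2+|be|)^{d+1}}
=\frac{C_d}{|abce|^{(d+1)/2}}\le\frac{C_d}{|abce|},
\]
where $C_d$ depends only on $d$. By \eqref{eq:count} we may integrate term by
term, and the resulting series converges absolutely.

Put $\xi=(n_2-n_1)/n$, so that $\xi-1=2bc/n$ and $\xi+1=2ae/n$. Substitute
\[
z=\frac ec\cdot\frac{1-t}{1+t},\qquad
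az+b=\frac{n(\xi-t)}{c(1+t)},\qquad cz+e=\frac{2e}{1+t},\qquad
dz=-\frac ec\cdot\frac{2\,dt}{(1+t)^2}.
\]
This gives
\[
\int_0^{i\infty}\phi_M(z)z^{d+r_1}dz=\frac{2^{1-q}}{n^{p}c^{r_1}e^{r_2}}
\int_{-1}^{1}\frac{(1-t)^{d+r_1}(1+t)^{d+r_2}}{(\xi-t)^{d+1}}\,dt,
\]
where $t$ runs along the lower half of the unit circle if $ce>0$, and along the
upper half if $ce<0$. The integral along the lower half is holomorphic in $\xi$
off that arc, and by Cauchy's theorem it equals the integral along $[-1,1]$ when
$\im\xi>0$. For our real $\xi\ne\pm1$ it is thus the boundary value from above.
Likewise the upper half gives the boundary value from below. So by
\eqref{eq:Q},
\[
\int_0^{i\infty}\phi_M(z)z^{d+r_1}dz
=\frac{2\,b^{r_1}a^{r_2}}{n^{q}}\,Q_d^{(r_1,r_2)}\big(\xi+\sgn(ce)\,i0\big).
\]
Now fix $n_1,n_2,|a|,|b|$. Of the four choices of sign for $a$ and $b$, two make
$ce=-n_1n_2/(ab)$ positive and two make it negative. As $r_1$ and $r_2$ are
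even, the four terms add up to
$8n^{-q}|b|^{r_1}|a|^{r_2}Q_d^{(r_1,r_2)}(\xi)$. Summing over the positive
divisors $|b|$ of $n_1$ and $|a|$ of $n_2$ completes the proof.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We need the Lipschitz formula, Euler's beta integral, and the functional
equation of $\zeta$:
\begin{align}
\sum_{b\in\Z}\frac1{(z+b)^{j}}
&=\frac{(-2\pi i)^j}{\Gamma(j)}\sum_{m\ge1}m^{j-1}\exp(2\pi imz)
&&(z\in\HH,\ j\in\Z_{\ge2}),\label{eq:lip}\\
\int_0^\infty\frac{y^{s-1}\,dy}{(1+wy)^{q}}
&=w^{-s}\,\frac{\Gamma(s)\Gamma(q-s)}{\Gamma(q)}
&&(|\arg w|<\pi,\ 0<\re s<q),\label{eq:beta}\\
(2\pi)^s\zeta(1-s)&=2\cos(\pi s/2)\Gamma(s)\zeta(s).\label{eq:fe}
\end{align}

\begin{lemma}\label{lem:boundary}
We have
\[
\int_0^{i\infty}B(z)z^{d+r_1}dz=\frac{8}{n^{q}}\,Z_d^{(r_2,r_1)}(n)\sigma_{r_2}(n),
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
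Since $\phi_{-M}=\phi_M$, we have $B=2\sum_{0<a\mid n}B_a$, where $e=n/a$ and
\begin{align}
B_a(z)&=e^{-q}\sum_{b\in\Z}(az+b)^{-p}+(az)^{-p}\sum_{c\ne0}(cz+e)^{-q}
\label{eq:B1}\\
&=e^{-q}\sum_{b\ne0}(az+b)^{-p}+(-a)^{-p}z^{-k}\sum_{c\in\Z}(c-e/z)^{-q}.
\label{eq:B2}
\end{align}
By \eqref{eq:lip}, the first term of \eqref{eq:B1} decays exponentially at
$i\infty$, and the second term of \eqref{eq:B2} decays exponentially at $0$.
Thus $B_a(iy)$ is $O(y^{-k})$ as $y\to\infty$ and $O(1)$ as $y\to0$, and
\[
I_a(s)=i^p\int_0^\infty B_a(iy)\,y^{p+s-1}dy
\]
converges absolutely and is holomorphic for $-p<\re s<q$.

For $1<\re s<q$ we can integrate \eqref{eq:B1} term by term, after expanding its
first sum by \eqref{eq:lip}. Using \eqref{eq:beta} with $w=ic/e$ in the second
sum, we get
\[
I_a(s)=a^{-p-s}e^{-q}\,\frac{\Gamma(p+s)}{\Gamma(p)}\frac{\zeta(1+s)}{(2\pi)^s}
+a^{-p}e^{s-q}\,\frac{\Gamma(q-s)}{\Gamma(q)}\,2\cos(\pi s/2)\Gamma(s)\zeta(s).
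\]
By \eqref{eq:fe} and $e=n/a$, this says $I_a(s)=n^{-q}a^{r_1+r_2-s}Y(s)$, where
\[
Y(s)=\frac{\Gamma(p+s)}{\Gamma(p)}\frac{\zeta(1+s)}{(2\pi)^s}
+\frac{\Gamma(q-s)}{\Gamma(q)}(2\pi n)^s\zeta(1-s).
\]
By analytic continuation the same holds throughout $-p<\re s<q$, and in
particular at $s=r_1$. Therefore
\[
\int_0^{i\infty}B(z)z^{d+r_1}dz=2i^{r_1}\sum_{0<a\mid n}I_a(r_1)
=2i^{r_1}n^{-q}\sigma_{r_2}(n)Y(r_1).
\]

It remains to check that $Y(r_1)=4i^{r_1}Z_d^{(r_2,r_1)}(n)$. For $r_1>0$ this
follows by inserting
\[
(2\pi)^{r_1}\zeta(1-r_1)=2i^{r_1}(r_1-1)!\,\zeta(r_1),\qquad
\frac{\zeta(1+r_1)}{(2\pi)^{r_1}}=\frac{2i^{r_1}\zeta'(-r_1)}{r_1!},
\]
which are \eqref{eq:fe} at $s=r_1$ and its derivative at $s=r_1+1$. For $r_1=0$
we use $\zeta(1\pm s)=\pm1/s+\gamma+O(s)$ and $\Gamma'(m)/\Gamma(m)=H_{m-1}-\gamma$.
The poles cancel, and
\[
Y(0)=(H_{p-1}-\log2\pi)+(H_{q-1}-\log2\pi n)=4Z_d^{(r_2,0)}(n).\qedhere
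\]
\end{proof}

For the last step we recall the basic facts of Hecke theory (see, e.g.,
\cite{Zagier}). Write $(f|M)(z)=(cz+e)^{-k}f(Mz)$ and
$T_nf=n^{k-1}\sum_{M\in\M_1\backslash\M_n}f|M$. The normalized eigenforms
$f=\sum_m a_f(m)\exp(2\pi imz)$ have real coefficients, form an orthogonal basis
of $S_k$, and satisfy $T_nf=a_f(n)f$. Moreover, for $j\in\Z$,
\begin{equation}\label{eq:hecke}
\int_0^{i\infty}f(z)z^{j-1}dz=i^jL^\star(f,j),\qquad
L^\star(f,k-j)=i^kL^\star(f,j).
\end{equation}

\begin{lemma}[Cohen's kernel]\label{lem:kernel}
With $f$ running over the normalized eigenforms in $S_k$,
\[
F_n=\frac{8\pi i^{q}}{2^{k}n^{k-1}}\binom{k-2}{d}
\sum_f\frac{L^\star(f,p)\,a_f(n)}{\langle f,f\rangle}\,f .
\]
\end{lemma}

\begin{proof}
We have $\phi_M=z^{-p}|M$, and so $\phi_M|M'=\phi_{MM'}$. Hence $F_n$ is modular
of weight $k$ and $T_nF_1=n^{k-1}F_n$. Each $\phi_M$ tends to $0$ as
$y\to\infty$, so $F_n\in S_k$ by uniform convergence. It is therefore enough to
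treat $n=1$.

The sum $\sum_{M\in\M_1}|\phi_M|$ is bounded on the standard fundamental domain,
where $f$ decays exponentially. So we may unfold $\langle f,F_1\rangle$ to an
absolutely convergent integral over $\HH$. In polar coordinates
$z=\rho\exp(i\theta)$,
\[
\langle f,F_1\rangle=2\int_{\HH}f(z)\,\bar z^{-p}y^{k-2}dx\,dy
=2\int_0^\pi(\sin\theta)^{k-2}\exp\big(i(p-q)\theta\big)
\int_{\arg z=\theta}f(z)z^{q-1}dz\;d\theta .
\]
Since $f$ decays rapidly at $0$ and $\infty$ in closed subsectors of $\HH$, the
inner integral does not depend on $\theta$. By \eqref{eq:hecke} it equals
$i^{q+k}L^\star(f,p)$. The binomial theorem gives
\[
(\sin\theta)^{k-2}\exp\big(i(p-q)\theta\big)
=(2i)^{2-k}\sum_{j=0}^{k-2}(-1)^j\binom{k-2}{j}\exp\big(2i(d-j)\theta\big),
\]
and only $j=d$ survives integration over $[0,\pi]$. As
$(-1)^{d+1}=(-1)^q$, we obtain
\[
\langle f,F_1\rangle=2^{3-k}\pi\,i^{-q}\binom{k-2}{d}L^\star(f,p).
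\]
Now take complex conjugates and use
$F_1=\sum_f\langle F_1,f\rangle f/\langle f,f\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We multiply \eqref{eq:split} by $z^{d+r_1}$ and integrate from $0$ to $i\infty$.
By Lemma~\ref{lem:kernel} and \eqref{eq:hecke}, and because
$i^{q+p+r_1}=(-1)^{d+r_2/2+1}$,
\[
\int_0^{i\infty}F_n(z)z^{d+r_1}dz=\frac{8}{n^{k-1}}\sum_f\lambda_fa_f(n)
=\frac{8}{n^q}\cdot\frac{a_n}{n^d}.
\]
The integrals of $G$ and $B$ are given by Proposition~\ref{prop:generic} and
Lemma~\ref{lem:boundary}. Right multiplication by
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ exchanges the
conditions $bc=0$ and $ae=0$, so $B'(z)=z^{-k}B(-1/z)$. The function $B$ is
unchanged when $r_1$ and $r_2$ are swapped. Substituting $z\mapsto-1/z$ and
applying Lemma~\ref{lem:boundary} after this swap, we find
\[
\int_0^{i\infty}B'(z)z^{d+r_1}dz=(-1)^{d+1}\int_0^{i\infty}B(z)z^{d+r_2}dz
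=(-1)^{d+1}\frac{8}{n^q}\,Z_d^{(r_1,r_2)}(n)\sigma_{r_1}(n).
\]
Inserting the four integrals into $G=F_n-B-B'$ and dividing by $8n^{-q}$ gives
\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Evaluating the rational integral in \eqref{eq:Q} gives, for real $x\ne\pm1$,
\[
Q_1^{(2,2)}(x)=\frac{3x}{2}\log\Big|\frac{x+1}{x-1}\Big|
-3-\frac{1}{x^2-1}+\frac{2}{5(x^2-1)^2}.
\]
At $x=(n_2-n_1)/n$ we have $x^2-1=-4n_1n_2/n^2$, so
$\varphi(n_1,n_2)=-10\,Q_1^{(2,2)}(x)$. Also
$Z_1^{(2,2)}(n)=\frac1{40}\zeta(2)n^2+\frac32\zeta'(-2)$, and $a_n=0$ because
$S_8=0$. Thus \eqref{eq:conj} is \eqref{eq:main} multiplied by $-10$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} O.~Balkanova and D.~Frolenkov, \emph{Moments of $L$-functions and
Liouville--Green method}, arXiv:1610.03465.

\bibitem{CGPWW} S.~M.~Chester, M.~B.~Green, S.~S.~Pufu, Y.~Wang, and C.~Wen,
\emph{New modular invariants in $\mathcal N=4$ super-Yang--Mills theory},
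J. High Energy Phys. \textbf{04} (2021), 212.

\bibitem{Cohen} H.~Cohen, \emph{Sur certaines sommes de s\'eries li\'ees aux
p\'eriodes de formes modulaires}, S\'eminaire de th\'eorie des nombres,
Grenoble, 1981.

\bibitem{DOS} N.~Diamantis and C.~O'Sullivan, \emph{Kernels of $L$-functions of
cusp forms}, Math. Ann. \textbf{346} (2010), 897--929.

\bibitem{FKL} K.~Fedosova and K.~Klinger-Logan, \emph{Convolution identities for
complex-indexed divisor functions and modular graph functions},
arXiv:2512.21413.

\bibitem{FKR} K.~Fedosova, K.~Klinger-Logan, and D.~Radchenko, \emph{Convolution
identities for divisor sums and modular forms}, arXiv:2312.00722.

\bibitem{Fuk} S.~Fukuhara, \emph{Explicit formulas for Hecke operators on cusp
forms, Dedekind symbols and period polynomials}, J. Reine Angew. Math.
\textbf{607} (2007), 163--216.

\bibitem{FY} S.~Fukuhara and Y.~Yang, \emph{Period polynomials and explicit
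formulas for Hecke operators on $\Gamma_0(2)$}, Math. Proc. Cambridge Philos.
Soc. \textbf{146} (2009), 321--350.

\bibitem{KZ} W.~Kohnen and D.~Zagier, \emph{Modular forms with rational
periods}, in: Modular Forms (R.~A.~Rankin, ed.), Horwood, Chichester, 1984,
197--249.

\bibitem{Wei} Z.~Wei, \emph{A note on a classical relative trace formula},
arXiv:2502.18593.

\bibitem{Zagier} D.~Zagier, \emph{Elliptic modular forms and their
applications}, in: The 1-2-3 of Modular Forms, Springer, Berlin, 2008, 1--103.

\end{thebibliography}
\end{document}
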